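\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\qj}{\mathbf{j}}

\begin{document}
\title{Classification of Bott manifolds by quaternion multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that every isomorphism between the integral cohomology rings of two Bott manifolds is induced by a diffeomorphism. The diffeomorphism is a composite of explicit maps of a product of three-spheres. In dimensions six and eight this reproves the theorems of Choi, and in general that of Choi, Hwang and Jang.
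\end{abstract}
\maketitle

\section{Introduction}

Starting from a point $B_0$, choose a complex line bundle $\xi_j$ over $B_{j-1}$ and put $B_j=P(\uC\oplus\xi_j)$ for $j=1,\dots,n$, where $\uC$ is the trivial line bundle. The resulting sequence
\[
 B_n\longrightarrow B_{n-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0
\]
is a \emph{Bott tower}, and the $2n$-manifold $B_n$ is an \emph{$n$-stage Bott manifold}. Cohomology is taken with integer coefficients throughout.

The two-stage case goes back to Hirzebruch \cite{Hir}. Choi, Masuda and Suh \cite{CMS} showed that the cohomology ring determines the diffeomorphism type for $n=3$. Choi \cite{Choi} proved the case $n=3$ of Theorem~A and the case $n=4$ of Theorem~B below. Ishida \cite{Ish2} then obtained Theorem~A for $n=4$, and Choi, Hwang and Jang \cite{CHJ} obtained it for all $n$. The aim of this note is a simpler proof, valid for all $n$, of these two statements.

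\begin{thmA}[Theorem~\ref{thm:A}]
Every graded ring isomorphism $\varphi\colon H^*(B_n)\to H^*(B_n')$ between the cohomology rings of two Bott manifolds is induced by a diffeomorphism $B_n'\to B_n$.
\end{thmA}

\begin{thmB}
Two Bott manifolds are diffeomorphic if and only if their graded cohomology rings are isomorphic.
\end{thmB}

Theorem~B follows at once from Theorem~A. The proofs in \cite{Choi} and \cite{CHJ} both rest on the work of Choi and Masuda on $\Q$-trivial Bott manifolds \cite{CM} and on Ishida's filtered rigidity theorem \cite{Ish1}. The induction in \cite{CHJ} sometimes advances two stages at once, and so it also needs the rigidity of Hirzebruch surface bundles, which is proved case by case in \cite{Ish2}. We use none of these results. Our only inputs are the projective bundle formula and the classification of line bundles by their first Chern classes.

We regard two Bott manifolds with the same cohomology ring as quotients of $(S^3)^n$ by two actions of one torus, and we match the factors $S^3$ one at a time by quaternion multiplication. Since all maps are equivariant, their effect on cohomology never has to be computed. The main new step is the descent in Lemma~\ref{lem:odd}. It reduces the only difficult case to a single explicit move, available at any place in the tower.

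Several ingredients come from earlier work, although we prove all of them here. The induction from the bottom of the tower is that of \cite{CHJ}. Lemma~\ref{lem:top} is a familiar computation; see \cite[Section~2]{Choi} and \cite[Proposition~4.1]{CMM}. Lemma~\ref{lem:map} is an equivariant form of \cite[Proposition~3.4]{Ish1}, and the idea of raising sections to powers is taken from that paper. Moves (2) and (3) of Lemma~\ref{lem:moves} are the twisting and switching of \cite{Choi,CHJ}. The formula for move (4) is, up to conventions, the one given for a Hirzebruch surface in \cite[Section~3]{Ish2}. Finally, the comparison of two squares in both directions, used in Case~2 below, appears for $n=4$ in the proof of \cite[Theorem~3.3]{Choi}.

\section{Cohomology rings and products of three-spheres}

Let $\gamma^u$ denote the line bundle with first Chern class $u$. For a Bott tower, write $\xi_j=\gamma^{\alpha_j}$, and let $x_j$ be the first Chern class of the tautological line bundle of $B_j$. We pull all classes back to $B_n$. The projective bundle formula \cite{BH} gives
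\[
 H:=H^*(B_n)=\Z[x_1,\dots,x_n]/\langle x_j^2-\alpha_jx_j\mid j=1,\dots,n\rangle,
\]
a free abelian group of rank $2^n$. In terms of $z_j=2x_j-\alpha_j$, the relations read $z_j^2=\alpha_j^2$.

Fix the ring $H$, put $L=H^2(B_n)$, and write $a\equiv b$ if $a-b\in 2L$. A \emph{Bott system} in $H$ is a sequence $\cA=((z_1,\alpha_1),\dots,(z_n,\alpha_n))$ of pairs of elements of $L$ such that
\begin{itemize}
\item $z_j\equiv\alpha_j$ and $z_j^2=\alpha_j^2$ for all $j$;
\item the elements $x_j=(z_j+\alpha_j)/2$ form a basis of $L$;
\item $\alpha_j\in F_{j-1}$ for all $j$, where $F_k$ is the span of $x_1,\dots,x_k$ and $F_0=0$.
\end{itemize}
Thus the tower gives a Bott system. In any Bott system we have $x_j^2=\alpha_jx_j$. Hence the $2^n$ squarefree monomials in the $x_j$ span $H$, and so form a basis of it. Consequently the subring $H_k$ generated by $1$ and $F_k$ is a direct summand of the group $H$, and $H_k$ is a free $H_{k-1}$-module on $1$ and $x_k$.

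Let $w=\sum c_ix_i$. Its \emph{height} is the largest $\ell$ with $c_\ell\ne0$, and $c_\ell$ is its \emph{leading coefficient}. Its \emph{odd height} is the largest $j$ with $c_j$ odd; this is defined for $w\notin 2L$ and depends only on $w$ modulo $2L$.

\begin{lemma}\label{lem:top}
If $w$ has height $\ell$ and leading coefficient $r$, and $w^2\in H_{\ell-1}$, then $2w=rz_\ell$.
\end{lemma}
\begin{proof}
Write $w=rx_\ell+u$ with $u\in F_{\ell-1}$. Then $w^2=r(r\alpha_\ell+2u)x_\ell+u^2$, so $2u=-r\alpha_\ell$.
\end{proof}

\begin{lemma}\label{lem:odd}
If $w$ has odd height $j$ and $w^2\in H_{j-1}$, then $z_j=2w'$ for some $w'\in L$ such that $w'\equiv w$ and $w^2=r^2w'^2$ for an odd integer $r$.
\end{lemma}
\begin{proof}
We use induction on the height $\ell\ge j$ of $w$. By Lemma~\ref{lem:top}, $2w=rz_\ell$, where $r$ is the leading coefficient. If $\ell=j$, then $r$ is odd, so $z_j=2w'$ and $w=rw'$ for some $w'\in L$. If $\ell>j$, then $r$ is even. We may then replace $w=\frac r2z_\ell$ by $\frac r2\alpha_\ell$, which is congruent to $w$, has the same square, and has smaller height.
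\end{proof}

Next consider the torus $T=\operatorname{Hom}(L,S^1)$, and write $t^u$ for the value of $t\in T$ at $u\in L$. For $a\equiv b$, let $S[a,b]$ be the sphere of unit quaternions $p+q\qj$ $(p,q\in\C)$ with the action
\[
 t\cdot(p+q\qj)=t^{(a-b)/2}p+t^{(a+b)/2}q\qj .
\]
If we extend $t$ in any way to a homomorphism $\frac12L\to S^1$, this becomes $t\cdot g=t^{a/2}\,g\,t^{-b/2}$, because $\qj\lambda=\bar\lambda\qj$ for $\lambda\in\C$. Hence the following maps are equivariant:
\begin{align*}
 S[a,b]\times S[b,c]&\to S[a,c], & (g,h)&\mapsto gh,\\
 S[a,b]&\to S[b,a], & g&\mapsto g^{-1},\\
 S[a,b]&\to S[-a,b], & g&\mapsto \qj g.
\end{align*}
For nonzero integers $r,s$ we also have the smooth equivariant map
\[
 \rho_{r,s}\colon S[v+u,v-u]\to S[sv+ru,sv-ru],\qquad
 p+q\qj\mapsto\frac{p^{[r]}+q^{[s]}\qj}{|p^{[r]}+q^{[s]}\qj|},
\]
where $p^{[r]}=p^r$ for $r>0$ and $p^{[r]}=\bar p^{\,-r}$ for $r<0$. In particular, $\rho_{r,r}$ maps $S[a,b]$ to $S[ra,rb]$.

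To a Bott system $\cA$ we attach the $T$-manifolds
\[
 M_k=S[z_1,\alpha_1]\times\cdots\times S[z_k,\alpha_k],\qquad M(\cA)=M_n .
\]
The next lemma is the usual quotient construction of Bott manifolds; compare \cite[Section~2]{Ish2}.

\begin{lemma}\label{lem:quot}
Let $\cA$ be the Bott system of a tower. Then $M(\cA)$ is a principal $T$-bundle over $B_n$. For each $u\in L$, the associated line bundle $(M(\cA)\times\C)/T$, where $t\cdot(m,\lambda)=(tm,t^{-u}\lambda)$, is isomorphic to $\gamma^u$.
\end{lemma}
\begin{proof}
Use the coordinates $t^{x_1},\dots,t^{x_n}$ to write $T=T^{n-1}\times S^1$. The circle acts trivially on $M_{n-1}$ and by scalars on the last sphere in $\C^2$, while $T^{n-1}$ acts on $\C^2$ with weights $-\alpha_n$ and $0$. By induction on $n$, the action is free and its quotient is the bundle $P(\gamma^{\alpha_n}\oplus\uC)=B_n$ over $B_{n-1}$. The assertion on line bundles holds for $u\in F_{n-1}$ by induction. It holds for $u=x_n$ because $[m,g,\lambda]\mapsto[m,\lambda g]$, for $m\in M_{n-1}$ and $g\in S^3$, identifies the associated bundle with the tautological one. Tensor products give the remaining $u$.
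\end{proof}

\begin{lemma}\label{lem:map}
In any Bott system, let $a,b\in F_k$ satisfy $a\equiv b$ and $a^2=b^2$. Then there is a smooth equivariant map $M_k\to S[a,b]$.
\end{lemma}
\begin{proof}
We use induction on $k$. Write $a=v+u$ and $b=v-u$, so that $u,v\in F_k$ and $uv=0$. If $u=0$ or $v=0$, take the constant map $1$ or $\qj$, respectively. This covers $k=0$. Otherwise, the maps $\rho_{r,s}$ allow us to divide $u$ and $v$ by nonzero integers. So we may assume that both are primitive, and we may change their signs.

Write $u=rx_k+u'$ and $v=sx_k+v'$ with $u',v'\in F_{k-1}$. The coefficient of $x_k$ in $uv$ is
\begin{equation}\label{eq:coef}
 rs\alpha_k+rv'+su'=0 .
\end{equation}
Hence $su=r(sx_k-s\alpha_k-v')$, and $s\in r\Z$ because $u$ is primitive. By symmetry $r\in s\Z$. After a change of sign we have $r=s$, and thus $b\in F_{k-1}$.

If $r=0$, then also $a\in F_{k-1}$, and the induction hypothesis applies. If $r\neq0$, then \eqref{eq:coef} gives $u'+v'=-r\alpha_k$, that is, $a=rz_k$. So $r\alpha_k$ and $b$ are congruent elements of $F_{k-1}$ with equal squares, and by induction there is a smooth equivariant map $f\colon M_{k-1}\to S[r\alpha_k,b]$. The required map is
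\[
 M_{k-1}\times S[z_k,\alpha_k]\to S[rz_k,b],\qquad (m,g)\mapsto\rho_{r,r}(g)f(m).\qedhere
\]
\end{proof}

\section{Classification of Bott manifolds}

Call two Bott systems $\cA$ and $\cA'$ in $H$ \emph{equivalent} if there is a $T$-equivariant diffeomorphism between $M(\cA)$ and $M(\cA')$.

\begin{lemma}\label{lem:moves}
Each of the following moves turns a Bott system into an equivalent Bott system.
\begin{enumerate}
\item Replace $z_\ell$ by $-z_\ell$.
\item Replace $\alpha_\ell$ by any $\alpha\in F_{\ell-1}$ with $\alpha\equiv\alpha_\ell$ and $\alpha^2=\alpha_\ell^2$.
\item If $\alpha_\ell\in F_k$ with $k<\ell$, move the $\ell$th pair to position $k+1$, keeping the order of the others.
\item If the pairs in positions $j$ and $j+1$ have the form $(2w',\beta),(w,w')$, replace them by $(2w,\beta),(w',w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that the results are Bott systems. Moves (1) and (2) replace $x_\ell$ by an element of $\pm x_\ell+F_{\ell-1}$, so they change no $F_i$. Move (3) permutes the basis, and each $\alpha_i$ remains in the span of the basis elements preceding $x_i$. In (4) we have $\beta\in2F_{j-1}$, $w\equiv w'$ and $w^2=w'^2$, so each new pair consists of congruent elements with equal squares. The element $x_{j+1}=(w+w')/2$ is unchanged, and $x_j=w'+\beta/2$ is replaced by
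\[
 w+\beta/2=2x_{j+1}-x_j+\beta .
\]
We thus obtain a basis again. Only $F_j$ changes, and the new $F_j$ contains $w$, as required.

In coordinates $(g_1,\dots,g_n)$ on $M(\cA)$, the equivariant diffeomorphisms are
\begin{enumerate}
\item $g_\ell\mapsto\qj g_\ell$;
\item $g_\ell\mapsto g_\ell\, f(g_1,\dots,g_{\ell-1})$, with $f\colon M_{\ell-1}\to S[\alpha_\ell,\alpha]$ from Lemma~\ref{lem:map};
\item a permutation of the factors;
\item $(g_j,g_{j+1})\mapsto(\rho_{2,2}(g_{j+1})\,g_j,\ g_{j+1}^{-1})$, where $\rho_{2,2}(g_{j+1})\in S[2w,2w']$.
\end{enumerate}
Coordinates that are not shown stay fixed. Each map has a smooth inverse because $S^3$ is a Lie group.
\end{proof}

\begin{proposition}\label{prop:main}
Any two Bott systems in $H$ are equivalent.
\end{proposition}
\begin{proof}
Suppose that $\cA$ and $\cA'$ have the same first $k$ pairs, where $0\le k<n$. We mark the data of $\cA'$ with primes; thus $F_k'=F_k$ and $H_k'=H_k$. Put $(z,\alpha)=(z_{k+1},\alpha_{k+1})$. By induction, it suffices to apply moves to $\cA'$, leaving its first $k$ pairs alone, until its next pair is $(z,\alpha)$.

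Let $\ell>k$ be the height of $x_{k+1}$ with respect to $\cA'$, and let $m$ be its leading coefficient. Then $z=2x_{k+1}-\alpha$ has height $\ell$ and leading coefficient $2m$, and $z^2=\alpha^2\in H_k$. By Lemma~\ref{lem:top}, $z=mz'_\ell$. In the basis of $\cA$, the coefficient of $x_{k+1}$ in $z$ is $2$, so $m$ divides $2$. After move (1), if necessary, we have $z=z'_\ell$ or $z=2z'_\ell$.

\smallskip
\textbf{Case 1: $z=z'_\ell$.} Here $\alpha\equiv z\equiv\alpha'_\ell$ and $\alpha^2=z^2=(\alpha'_\ell)^2$, while $\alpha\in F_k\subset F'_{\ell-1}$. Move (2) turns the $\ell$th pair into $(z,\alpha)$, and move (3) brings it to position $k+1$.

\smallskip
\textbf{Case 2: $z=2z'_\ell$.} Put $w=z'_\ell=x_{k+1}-\alpha/2$. Then $w^2=(\alpha/2)^2\in H_k$, and $w$ has odd height $k+1$ with respect to $\cA$. Let $j$ be its odd height with respect to $\cA'$. We have $j>k$ since $w\notin F_k+2L$, and $j<\ell$ since $w\equiv\alpha'_\ell$. Lemma~\ref{lem:odd}, applied to $w$ in $\cA'$, gives $w'\in F_j'$ and an odd integer $r$ with
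\[
 z'_j=2w',\qquad w'\equiv w,\qquad w^2=r^2w'^2 .
\]
As $H_k$ is a direct summand, $w'^2\in H_k$. Moreover, $w'$ has odd height $k+1$ with respect to $\cA$. So Lemma~\ref{lem:odd} also applies to $w'$ in $\cA$. Since $z_{k+1}=2w$, it gives $w'^2=s^2w^2$ for an odd integer $s$. Therefore either both squares vanish or $r^2=s^2=1$. In either case $w'^2=w^2$.

Now move (2) turns the $\ell$th pair $(w,\alpha'_\ell)$ of $\cA'$ into $(w,w')$, and move (3) places it directly after the $j$th pair $(2w',\alpha'_j)$. Move (4) then turns the $j$th pair into $(2w,\alpha'_j)=(z,\alpha'_j)$. This is Case~1, with $j$ in place of $\ell$.
\end{proof}

\begin{theorem}\label{thm:A}
Every graded ring isomorphism $\varphi\colon H^*(B_n)\to H^*(B_n')$ between the cohomology rings of two Bott manifolds is induced by a diffeomorphism $B_n'\to B_n$.
\end{theorem}
\begin{proof}
Identify the two rings by $\varphi$. The two towers then give Bott systems $\cA$ and $\cA'$ in one ring $H$, and Proposition~\ref{prop:main} gives an equivariant diffeomorphism $M(\cA')\to M(\cA)$. By Lemma~\ref{lem:quot}, it descends to a diffeomorphism $\Phi\colon B_n'\to B_n$ with $\Phi^*\gamma^u\cong\gamma^{\varphi(u)}$ for every $u\in H^2(B_n)$. Hence $\Phi^*$ and $\varphi$ agree on $H^2(B_n)$, which generates the ring.
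\end{proof}

\begin{example}
Consider a four-stage tower with $\alpha_4=x_3-\alpha_3/2$. Its last two pairs are $(2\alpha_4,\alpha_3)$ and $(z_4,\alpha_4)$. In \cite[Problem~3.5]{Choi} it was asked whether four particular automorphisms of $H^*(B_4)$ come from diffeomorphisms, and this was answered in \cite{Ish2}. They fix $x_1$ and $x_2$ and send $(\alpha_4,z_4)$ to $(\pm z_4,\pm\alpha_4)$. The one with both signs positive carries the Bott system to its image under move (4). It is therefore induced by
\[
 [g_1,g_2,g_3,g_4]\longmapsto[g_1,\ g_2,\ \rho_{2,2}(g_4)\,g_3,\ g_4^{-1}] .
\]
The other three are obtained by composing with $g_4\mapsto\qj g_4$ and $(g_3,g_4)\mapsto(\qj g_3,g_4\qj)$, which change the signs of $z_4$ and $\alpha_4$, respectively.
\end{example}

\end{document}
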